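\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Removability of compact pluripolar sets]{The product rule and the removability of compact pluripolar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32D20, 32U05, 32U30}
\keywords{Plurisubharmonic functions, pluripolar sets, Hartogs phenomenon, maximum principle}

\begin{abstract}
We give a short elementary proof of Xieping Wang's theorem that, in dimension at least two, plurisubharmonic functions extend across compact complete pluripolar sets. It rests on a maximum principle for the product of two nonnegative plurisubharmonic functions, and it applies to every compact pluripolar set in a Stein manifold.
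\end{abstract}
\maketitle

\section{Introduction}

In two or more complex variables, holomorphic functions extend across any compact set that does not disconnect their domain. Plurisubharmonic (psh) functions need not, but Wang \cite[Theorem 1.1]{Wang} showed that they do if the compact set is complete pluripolar. The purpose of this note is to derive his theorem from the product rule and the second derivative test. Completeness plays no role in the argument, so we state the result without it.

\begin{theorem}\label{thm:domain}
Suppose that $n\geq 2$ and that $K$ is a compact pluripolar subset of a domain $\Omega\subset\mathbb C^n$. Then each psh function on $\Omega\setminus K$ is the restriction of exactly one psh function on $\Omega$.
\end{theorem}

Closed sets of zero $(2n-2)$-dimensional Hausdorff measure are removable by a theorem of Shiffman \cite{Shiffman}, but $K$ may be larger than that. The whole difficulty is to bound a psh function $\varphi$ on $\Omega\setminus K$ from above near $K$. For complete pluripolar $K$, Wang does this by the method of Chen--Wu--Wang \cite{CWW}, whose work covers the polydisc. He builds a complete K\"ahler metric from Col\c{t}oiu's global defining function \cite{Coltoiu}, applies the Ohsawa--Takegoshi type theorem of \cite{CWW}, and concludes with the Hartogs extension theorem and a slicing lemma.

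More recently, Chen--Yang \cite[Theorem 3.8]{CY} proved that if $E$ is a relatively closed pluripolar subset of a bounded pseudoconvex domain $\Omega\subset\mathbb C^n$, then psh functions on $\Omega\setminus E$ extend to the envelope of holomorphy of $\Omega\setminus E$. For such $\Omega$ this already contains Theorem \ref{thm:domain}, with no completeness assumption. Their argument uses the maximum principle, as ours does, but it also involves Hartogs figures and the equality of holomorphic and psh hulls in Stein domains.

The proof below uses no holomorphic functions, hulls, currents or $L^2$ estimates. Its starting point is that for $n\geq2$ the product of two nonnegative psh functions obeys the maximum principle, although it need not be psh. We may therefore multiply $\max\{\varphi-M,0\}$ by a psh cut-off function that vanishes near $K$, and apply the maximum principle as if $K$ were absent. We do so in a single small ball, which also makes the global theorems of Col\c{t}oiu and Josefson \cite{Josefson} unnecessary. Changing one auxiliary function gives the following version for manifolds.

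\begin{theorem}\label{thm:manifold}
Let $\Omega$ be a complex manifold of dimension $n\geq2$ carrying a smooth strictly psh function, for example a domain in a Stein manifold. If $K\subset\Omega$ is compact and pluripolar, then each psh function on $\Omega\setminus K$ is the restriction of exactly one psh function on $\Omega$.
\end{theorem}

For a domain in a Stein manifold, this was obtained in \cite[Theorem 1.2]{Wang} from the extension theory of closed positive currents \cite{ElMir,Sibony}, assuming that $K$ is complete pluripolar and that $H^1(\Omega,\mathcal O)$ and $H^2(\Omega,\mathbb R)$ vanish. Theorem \ref{thm:manifold} shows that none of these three assumptions is needed, which answers the questions raised there.

Section \ref{sect:prelim} lists the textbook facts that we use. Section \ref{sect:domain} contains the maximum principle for products and the proof of Theorem \ref{thm:domain}, and Section \ref{sect:manifold} treats manifolds.

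\section{Pluripolar sets and psh functions bounded above}\label{sect:prelim}

By convention, a psh function is not identically $-\infty$ on any component of its domain.

\begin{definition}
A subset $E$ of a complex manifold is \emph{pluripolar} if each of its points has an open neighborhood $U$ carrying a psh function $\rho$ with $E\cap U\subset\{\rho=-\infty\}$. It is \emph{complete pluripolar} if $U$ and $\rho$ can always be chosen so that equality holds.
\end{definition}

We need three basic properties of psh functions on open subsets of $\mathbb C^n$; see \cite[Chapter I, \S\S4--5]{Demailly}.
\begin{enumerate}
\item[(a)] A function that is psh near a compact set is, on a smaller neighborhood of that set, the decreasing limit of smooth psh functions (obtained by convolution).
\item[(b)] A psh function is locally integrable, and its value at a point is the limit of its means over small balls centered there. Hence it is finite almost everywhere, and an inequality between two psh functions that holds almost everywhere holds everywhere.
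\item[(c)] The limit of an increasing sequence of psh functions that is uniformly bounded above agrees almost everywhere with a psh function.
\end{enumerate}

The last of these serves only for the following classical result, which goes back to Lelong \cite{Lelong}. We recall its usual proof.

\begin{theorem}[see {\cite[Chapter I, Theorem 5.24]{Demailly}}]\label{thm:Lelong}
Let $E$ be a closed pluripolar subset of a complex manifold $\Omega$, and let $\varphi$ be psh on $\Omega\setminus E$. If each point of $E$ has a neighborhood $U$ such that $\varphi$ is bounded above on $U\setminus E$, then $\varphi$ has a unique psh extension to $\Omega$.
\end{theorem}

\begin{proof}
Uniqueness follows from (b), so existence is a local matter. Let $U$ be a coordinate ball such that $\varphi$ is bounded above on $U\setminus E$ and some psh function $\rho<0$ on $U$ equals $-\infty$ on $E\cap U$. The functions $\varphi+\rho/j$, given the value $-\infty$ on $E\cap U$, are upper semicontinuous and satisfy the local submean inequality on complex lines. Thus they are psh on $U$. They increase to $\varphi$ almost everywhere, so (c) and (b) give the extension.
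\end{proof}

\section{Proof of Theorem \ref{thm:domain}}\label{sect:domain}

The hypothesis $n\geq 2$ enters only through the following lemma.

\begin{lemma}\label{lem:product}
Let $D\subset\mathbb C^n$, $n\geq2$, be a bounded open set, and let $u,v\geq0$ be psh on a neighborhood of $\overline D$. Then
$$
uv\leq\sup_{\partial D}uv\quad\text{on } D.
$$
\end{lemma}

\begin{proof}
Assume first that $u$ and $v$ are smooth, and write $\mathcal L_f(\xi)=\sum_{j,k} f_{z_j\bar z_k}\xi_j\bar\xi_k$ for the Levi form of $f$. Since $n\geq2$, at each point of $D$ there is a unit vector $\xi\in\mathbb C^n$ with $\partial u(\xi):=\sum_j u_{z_j}\xi_j=0$. At that point the product rule gives
$$
\mathcal L_{uv}(\xi)=u\,\mathcal L_v(\xi)+v\,\mathcal L_u(\xi)
+2\operatorname{Re}\big(\partial u(\xi)\,\overline{\partial v(\xi)}\big)\geq0.
$$
For $\delta>0$ the Levi form of $uv+\delta|z|^2$ is then positive in the direction $\xi$. So this function has no local maximum in $D$, and its maximum over $\overline D$ is attained on $\partial D$. Letting $\delta\to0$ settles the smooth case.

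In general, take smooth psh functions $u_j\downarrow u$ and $v_j\downarrow v$ near $\overline D$, as in (a). They are nonnegative, so $u_jv_j\downarrow uv$. If $c>\sup_{\partial D}uv$, the compact sets $\partial D\cap\{u_jv_j\geq c\}$ decrease to the empty set, so one of them is empty. For that $j$ the smooth case gives $uv\leq u_jv_j\leq c$ on $D$.
\end{proof}

\begin{remark}
We use the lemma only when $uv=0$ on $\partial D$. That case also follows from known results on $q$-psh functions: the minimum of two psh functions is $1$-psh (S\l odkowski \cite{Slodkowski}), and $1$-psh functions obey the maximum principle when $n\geq2$ (Hunt--Murray \cite{HM}). Taking the product in place of the minimum reduces it to the computation above. The other two devices used below are also known. Psh cut-off functions made from $\rho$ come from the extension theory of currents (see \cite{ElMir,Sibony} and the proof of \cite[Proposition 4.1]{Wang}), and examining a singular set at its farthest point from the origin is a classical way to prove Hartogs type theorems.
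\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Let $\varphi$ be psh on $\Omega\setminus K$. Let $S$ be the set of points of $\Omega$ having no neighborhood $U$ such that $\varphi$ is bounded above on $U\setminus K$. It is a closed subset of $K$, hence compact. By Theorem \ref{thm:Lelong} we only have to show that $S$ is empty. Suppose that it is not.

\smallskip
\emph{Step 1: choice of a ball.} Let $a\in S$ maximize $|z|$ on $S$. Choose a ball $B=\{|z-a|<r\}$ with $\overline B\subset\Omega$, and a psh function $\rho<0$ on a neighborhood of $\overline B$ with $\rho=-\infty$ on $K\cap\overline B$. The function
$$
h(z)=|z|^2-|a|^2-|z-a|^2+r^2/2
$$
is real affine, and $|z|\leq|a|$ on $S$. Therefore
\begin{equation}\label{eq:h}
h\text{ is continuous and psh near }\overline B,\qquad h(a)>0,\qquad h<0\ \text{ on }S\cap\partial B.
\end{equation}

\smallskip
\emph{Step 2: an upper bound near $a$.} The compact set $L=\partial B\cap\{h\geq0\}$ does not meet $S$, so there is $M\in\mathbb R$ with $\varphi\leq M$ on $L\setminus K$. For $\varepsilon>0$ put
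$$
u=\max\{\varphi-M,\,0\},\qquad v_\varepsilon=\max\{h+\varepsilon\rho,\,0\}.
$$
These functions are psh on $\Omega\setminus K$ and near $\overline B$, respectively. Their product vanishes on $\partial B\setminus K$, because there $u=0$ where $h\geq0$, and $v_\varepsilon=0$ where $h<0$.

The set $\{h+\varepsilon\rho<0\}$ is open and contains $K\cap\overline B$, so $v_\varepsilon$ vanishes on a compact neighborhood $N$ of $K\cap\overline B$. Let $D=B\setminus N$. Then $\overline D$ does not meet $K$, and $uv_\varepsilon=0$ on $\partial D$ because $\partial D\subset(\partial B\setminus K)\cup N$. Lemma \ref{lem:product} gives $uv_\varepsilon=0$ on $D$. Since $v_\varepsilon=0$ on $N$, we obtain
$$
uv_\varepsilon=0\quad\text{on }B\setminus K,\quad\text{for every }\varepsilon>0.
$$

Now $W=B\cap\{h>0\}$ is an open neighborhood of $a$. If $z\in W\setminus K$ and $\rho(z)>-\infty$, then $v_\varepsilon(z)>0$ for small $\varepsilon$, and so $u(z)=0$. Thus $\varphi\leq M$ almost everywhere on the open set $W\setminus K$, and by (b) everywhere on it. This contradicts $a\in S$.
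\end{proof}

\section{Proof of Theorem \ref{thm:manifold}}\label{sect:manifold}

Step 2 takes place near $\overline B$ and uses no property of $h$ beyond \eqref{eq:h}. Hence only Step 1 has to be adapted.

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Given a psh function $\varphi$ on $\Omega\setminus K$, define the compact set $S\subset K$ as before, and suppose that it is nonempty. Let $\psi$ be a smooth strictly psh function on $\Omega$, and let $a\in S$ maximize $\psi$ on $S$. In holomorphic coordinates centered at $a$, choose a ball $B=\{|z|<r\}$ that is relatively compact in the chart, and a psh function $\rho<0$ near $\overline B$ with $\rho=-\infty$ on $K\cap\overline B$. For small $c>0$ the function
$$
h=\psi-\psi(a)+c\,(r^2/2-|z|^2)
$$
is smooth and psh near $\overline B$. Moreover $h(a)=cr^2/2$, and $h\leq-cr^2/2$ on $S\cap\partial B$. So \eqref{eq:h} holds, and Step 2 yields the contradiction $a\notin S$. Hence $S$ is empty, and Theorem \ref{thm:Lelong} applies.
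\end{proof}

\begin{remark}
The function $\psi$ is needed only near $K$, but it cannot be dispensed with. The hyperplane at infinity in $\mathbb P^n$ is compact and complete pluripolar, and the psh function $|z|^2$ on its complement $\mathbb C^n$ does not extend across it.
\end{remark}

\end{document}
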